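# Common tiles of many lattices with support of bounded volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the measure of the support of a function can be if it tiles $\mathbb R^d$ with each of $N$ lattices. For the usual convolution tiles this measure grows like $N^d$. We show that for pairwise incommensurable lattices it need not grow at all. It can be brought down to $v_1+v_2+\varepsilon$, where $v_1,v_2$ are the two largest of the $N$ volumes, and this is sharp when $v_1/v_2$ is irrational. The tile can be taken either smooth and compactly supported, or nonnegative. For arbitrary lattices the infimum is within a factor 2 of that for the worst commensurability class, and is at most the sum of the volumes. These results answer two questions of Kolountzakis and Papageorgiou, except for commensurable lattices on the line.

## 1. Introduction to the volume problem for common tiles

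Steinhaus asked for a planar set that tiles by translation with every rotate of $\mathbb Z^2$. If only finitely many lattices are kept, and the tile may be a function, then existence is easy and the question becomes one of size.

A real function $f\in L^1(\mathbb R^d)$ *tiles* with a full-rank lattice $\Lambda$ if $\sum_{\lambda\in\Lambda}f(x+\lambda)$ is constant almost everywhere. Equivalently, $\widehat f=0$ on $\Lambda^*\setminus\{0\}$. A *common tile* of $\Lambda_1,\dots,\Lambda_N$ is a function with $\int f\ne0$ that tiles with each of them. The convolution of the indicators of their fundamental parallelepipeds is an example.

We are interested in the volume of $\operatorname{supp}f=\{f\neq0\}$. Every new lattice forces new zeros on $\widehat f$, so the uncertainty principle suggests that this volume must grow with $N$. We show that, unless many of the lattices are commensurable, it does not.

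### 1.1. Previous results

Kolountzakis [7] found a measurable common fundamental domain for lattices of equal volume whose duals have a direct sum. For two lattices, Han and Wang [4] removed the hypothesis on the duals, and Grepstad and Kolountzakis [3] made the domain bounded. No such domain exists when the volumes differ.

The diameter of a common tile does grow. Kolountzakis and Wolff [9] proved that it is at least $c_dN^{1/d}$ for lattices of volume 1 with pairwise trivial intersections. Lai [10] recently constructed families attaining this order for $d\ge2$.

The volume problem was raised by Kolountzakis and Papageorgiou [8]. For lattices of volume at least 1, they showed that a convolution of $N$ nonnegative tiles has support of volume at least $N^d$. They asked whether a bound $cN^d$ survives for signed factors (their Question 2). They also asked whether lattices with volumes in $[1/2,2]$ have a common tile with support of volume $o(N^d)$ (their Question 3).

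Etkind and Lev [1] settled the case of two lattices $\alpha\mathbb Z,\beta\mathbb Z$ on the line, where the answer is $\alpha+\beta$ if $\alpha/\beta$ is irrational. Two subgroups of a finite group are treated in [2, 13]. We know of no sharp result for three or more lattices of different volumes.

### 1.2. Structure of this paper

In §2 we state the main results. Theorem 2.1 extends the formula $\alpha+\beta$ to any number of pairwise incommensurable lattices in any dimension: only the two largest volumes matter. Theorem 2.2 reduces arbitrary families, up to a factor 2, to a problem in finite groups. We also prove the lower bound and a bound linear in $N$ (Theorem 2.3), which answers Question 3 for all lattices when $d\ge2$.

In §3 we construct the smooth tiles and answer Question 2 negatively (Theorem 3.6). In §4 we construct the nonnegative tiles.

Both constructions find an approximate solution by hypergraph matching and then correct it exactly, using a small reserved set and alternating sums over cubes. This scheme is borrowed from the theory of designs; see Keevash [6].

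## 2. How small the support can be

Write $\pi_\Lambda:\mathbb R^d\to\mathbb R^d/\Lambda$ for the projection onto the torus, whose total measure is $\operatorname{vol}\Lambda$. Put
$$P_\Lambda f(x)=\operatorname{vol}\Lambda\sum_{\lambda\in\Lambda}f(x+\lambda).$$
We normalize tiles by $\int f=1$, so that $P_\Lambda f=1$. For a finite family $\mathcal L$, let $m(\mathcal L)$ be the infimum of $|\operatorname{supp}f|$ over its common tiles. The closure of the support is denoted $\overline{\operatorname{supp}}\,f$. Two lattices are *commensurable* if their intersection has rank $d$.

**Theorem 2.1.** *Let $\Lambda_1,\dots,\Lambda_N\subseteq\mathbb R^d$, $N\ge2$, be pairwise incommensurable lattices with volumes $v_1\ge\dots\ge v_N$, and let $\varepsilon>0$.*

*(a) They have a common tile $f\in C_c^\infty(\mathbb R^d)$ with $|\overline{\operatorname{supp}}\,f|<v_1+v_2+\varepsilon$.*

*(b) They have a bounded common tile $f\ge0$ with $|\operatorname{supp}f|<v_1+v_2+\varepsilon$.*

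*(c) If $v_1/v_2$ is irrational, every common tile has $|\operatorname{supp}f|\ge v_1+v_2$.*

Part (a) is a special case of the next result.

**Theorem 2.2.** *Let the finite family $\mathcal L$ have commensurability classes $\mathcal L_1,\dots,\mathcal L_n$, $n\ge2$, ordered so that the numbers $m_j=m(\mathcal L_j)$ are nonincreasing. Then*
$$m_1\le m(\mathcal L)\le m_1+m_2 .$$
*For every $\varepsilon>0$ there is a common tile $f\in C_c^\infty$ with $|\overline{\operatorname{supp}}\,f|<m_1+m_2+\varepsilon$.*

### 2.1. A linear bound for all lattices

**Theorem 2.3.** *Every finite family $\mathcal L$ has a bounded common tile $f\ge0$ of bounded support with $|\operatorname{supp}f|\le\sum_{\Lambda\in\mathcal L}\operatorname{vol}\Lambda$. For $d\ge2$ and infinitely many $N$, there are $N$ lattices of volume 1 with $m(\mathcal L)\ge N-1$.*

The idea is that a linear system has a solution with no more nonzero unknowns than equations. The extreme point argument below is in the spirit of Lindenstrauss [12]. A *box* is a product of half-open intervals $[a,b)$.

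**Lemma 2.4.** *(i) Let $g$ be bounded and measurable, with bounded support, and let $\varepsilon>0$. There is another such function $g'$ with $P_\Lambda g'=P_\Lambda g$ for all $\Lambda\in\mathcal L$ and*
$$|\overline{\operatorname{supp}}\,g'|\le\sum_\Lambda|\pi_\Lambda(\overline{\operatorname{supp}}\,g)|+\varepsilon .$$

*(ii) Let $g\ge0$ be integrable, with all $P_\Lambda g$ bounded. There is a bounded $g'\ge0$ with the same periodizations, with $\operatorname{supp}g'\subseteq\operatorname{supp}g$, and with*
$$|\operatorname{supp}g'|\le\sum_\Lambda|\pi_\Lambda(\operatorname{supp}P_\Lambda g)| .$$

*Proof.* Fix a bounded Borel set $E_0$ and $\varepsilon>0$, and put $\mu=\sum_\Lambda|\pi_\Lambda E_0|$. We claim that there is $c>0$ such that every measurable $E\subseteq E_0$ with $|E|>\mu+\varepsilon$ admits:

- a finite set $\Psi$ and a nonzero $a:\Psi\to\mathbb R$ that sums to zero on every coset of every $\Lambda\in\mathcal L$;
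- a set $X$ with $|X|\ge c$ whose translates $X+\gamma$, $\gamma\in\Psi$, are disjoint subsets of $E$.

Let $S$ be the set of vectors of $\bigcup\Lambda$ of length at most $\operatorname{diam}E_0$. The group $\sum\Lambda$ is finitely generated and abelian, so it has a finite nonempty subset $\Phi$ with $\mu\,\#(\Phi+S)\le(\mu+\varepsilon/2)\,\#\Phi$.

Put $\Phi_x=\{\gamma\in\Phi:x+\gamma\in E\}$, and let $n_\Lambda(x)$ be the number of cosets of $\Lambda$ that meet $\Phi_x$. Choose a measurable $R_\Lambda\subseteq E_0$ with one point from each coset of $\Lambda$ that meets $E_0$. Then $n_\Lambda(x)\le\#(R_\Lambda\cap(x+\Phi+S))$, so
$$\int\Big(\#\Phi_x-\sum_\Lambda n_\Lambda(x)\Big)dx\ \ge\ |E|\,\#\Phi-\mu\,\#(\Phi+S)\ \ge\ \tfrac\varepsilon2\,\#\Phi .$$
The integrand is therefore positive on a subset of $E_0-\Phi$ of measure at least $\varepsilon/2$. Cover $E_0-\Phi$ by finitely many boxes whose diameters are less than the least distance in $\Phi$. By pigeonhole, for some box $Q$ and some $\Psi$, the set $X=\{x\in Q:\Phi_x=\Psi\}$ has measure at least $c$ and the integrand is positive on it. There are then more unknowns $a(\gamma)$ than equations, which proves the claim. If $E$ is a finite union of boxes, so is $X$.

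For (i), start with a finite union of boxes $E=E_0\supseteq\operatorname{supp}g$ for which $\mu$ is close to the sum in the statement. While $|E|>\mu+\varepsilon$, apply the claim and pick $\gamma_0$ with $a(\gamma_0)\neq0$. For $x\in X$ and $\gamma\in\Psi$, subtract $g(x+\gamma_0)a(\gamma)/a(\gamma_0)$ from $g(x+\gamma)$. The periodizations are unchanged, and $X+\gamma_0$ can be removed from $E$. The process stops after finitely many steps.

For (ii), choose a continuous $w\ge0$ tending to infinity with $\int wg<\infty$. Consider all $g'\ge0$ that have the same periodizations as $g$, vanish where $g$ does, and satisfy $\int wg'\le\int wg$. They are uniformly bounded and tight, so they form a weakly compact convex subset of $L^1$. Let $g'$ be an extreme point.

If its support is too large, the claim applies to a bounded set $E=E_0$ on which $g'$ is bounded below. Split $X$ into two parts $X_1,X_2$ of positive measure. Some nonzero linear combination $\phi$ of the two functions $\sum_\gamma a(\gamma)\mathbf 1_{X_k+\gamma}$ has $\int w\phi=0$. Then $g'\pm t\phi$ lies in the convex set for small $t$, a contradiction. ∎

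*Proof of Theorem 2.3.* For the upper bound, apply Lemma 2.4(ii) to the convolution tile.

For the example, let $p$ be prime and take the $N=p+1$ lattices $L\times\mathbb Z^{d-2}$, where $L$ has index $p$ in $\mathbb Z^2$. Each has volume $p$, and the union of their duals is $p^{-1}\mathbb Z^2\times\mathbb Z^{d-2}$. A common tile therefore tiles with $p\mathbb Z^2\times\mathbb Z^{d-2}$, so its support has volume at least $p^2=(N-1)p$. Now rescale. ∎

### 2.2. The lower bound

For $d=1$ this is due to Etkind and Lev [1]. The inequality behind the proof is Levitt's bound on cost [11].

*Proof of Theorem 2.1(c).* Suppose $|\operatorname{supp}f|<\infty$. Let $V$ be the disjoint union of $\mathbb R^d/\Lambda_1$ and $\mathbb R^d/\Lambda_2$. Regard each $x\in\operatorname{supp}f$ as an edge of weight $f(x)$ joining its two projections.

After discarding a $(\Lambda_1+\Lambda_2)$-invariant null set, this graph is locally finite, and the weights at each vertex of $\mathbb R^d/\Lambda_j$ add up to $1/v_j$. A finite component with $a$ and $b$ vertices on the two sides would give $a/v_1=b/v_2$. So all components are infinite.

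Fix a Borel injection $\phi:V\to[0,1]$. Let $A_k$ be the set of vertices at which $\phi$ is within $1/k$ of its infimum over their component. Then $A_k$ meets every component, while $\bigcap_kA_k$ meets each at most once. This intersection has infinitely many disjoint piecewise translates in $V$, so it is null. Thus $|A_k|\to0$.

Send each vertex outside $A_k$, measurably, to the first edge of a shortest path to $A_k$. This map is injective and is a piecewise translation. Hence $|\operatorname{supp}f|\ge v_1+v_2-|A_k|$. ∎

## 3. Smooth tiles for incommensurable classes

Let $\Gamma_j$ be the sum and $\Delta_j$ the intersection of the lattices in $\mathcal L_j$. Both are lattices. Put $V_j=\operatorname{vol}\Gamma_j$.

A *discrete tile* for $\mathcal L_j$ is a finitely supported $a:\Gamma_j\to\mathbb R$ with $P_\Lambda a=1$ on $\Gamma_j$ for all $\Lambda\in\mathcal L_j$. This condition depends only on the sums of $a$ over the cosets of $\Delta_j$, so it is a condition in the finite group $\Gamma_j/\Delta_j$. We have
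$$m_j=V_j\min_a\#\operatorname{supp}a .$$
Indeed, a common tile with support of finite measure restricts to a discrete tile on almost every coset of $\Gamma_j$. Conversely, a discrete tile can be convolved with the indicator of a fundamental domain of $\Gamma_j$.

### 3.1. Moving mass along cubes

Let $G$ be the closure of the image of $\mathbb R^d$ in $\prod_j\mathbb R^d/\Delta_j$. Its character group is $\sum\Delta_j^*$, and we view functions on $G$ also as functions on $\mathbb R^d$. Let $K_j$ be the closure of $\Delta_j$ in $G$, with Haar probability measure, and put
$$M_jF(x)=\int_{K_j}F(x+k)\,dk .$$
This operator keeps exactly the frequencies in $\Delta_j^*$.

Put $Q_R=[0,R)^d$ and $\varphi_R=R^{-d}\varphi(\cdot/R)$, where $\varphi\ge0$ is a test function of integral 1. For $F\in C(G)$, uniformly in $x$ as $R\to\infty$,
$$P_{\Delta_j}(R^{-d}\mathbf 1_{Q_R}F)\to M_jF,\qquad P_{\Delta_j}(\varphi_RF)\to M_jF. \tag{3.1}$$
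Both limits hold for characters, and hence in general.

For $j\ne l$ the group $\Gamma_l^*\cap\mathbb Q\Delta_j^*$ has rank less than $d$. So we can fix $\xi_l\in\Gamma_l^*$ lying outside $\mathbb Q\Delta_j^*$ for all $j\ne l$. The homomorphism $\xi_l:G\to\mathbb T=\mathbb R/\mathbb Z$, $\xi_l(x)=\xi_l\cdot x$, maps each $K_j$ with $j\neq l$ onto $\mathbb T$.

**Lemma 3.1.** *Let $O_1,\dots,O_n\subseteq\mathbb T$ be open and dense. Fix $i$ and a finite set $X\subseteq G$. There are $\lambda_j\in\Delta_j$, $j\ne i$, such that, with $\lambda_I=\sum_{j\in I}\lambda_j$,*
$$\xi_l(x+\lambda_I)\in O_l \tag{3.2}$$
*for all $x$ in a neighbourhood of $X$, all $l$, and all nonempty $I\subseteq\{1,\dots,n\}\setminus\{i\}$ with $I\ne\{l\}$.*

*Proof.* Fix $x\in X$, $l$ and $I$. The map $(k_j)\mapsto\xi_l(\sum_{j\in I}k_j)$ is a surjective homomorphism from the compact group $\prod_{j\ne i}K_j$ to $\mathbb T$, so it is open. Hence (3.2) holds on an open dense subset of that group. The intersection of these finitely many sets contains a point of $\prod_{j\neq i}\Delta_j$. ∎

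Write $\tau_\lambda u=u(\cdot-\lambda)$. We shall use these vectors to replace a function $u$ by
$$u^\sharp=u-\prod_{j\ne i}(1-\tau_{\lambda_j})u=\sum_{I\ne\emptyset}(-1)^{\#I+1}\tau_{\lambda_I}u . \tag{3.3}$$
If $P_\Lambda u=0$ for $\Lambda\in\mathcal L_i$, then $P_\Lambda u^\sharp=P_\Lambda u$ for every $\Lambda\in\mathcal L$. Likewise, if $M_iu=0$, then $M_ju^\sharp=M_ju$ for every $j$.

A *step function* is a finite linear combination of indicators of boxes. For such an $f$, let $B_j(f)$ be the set of $x$ such that, for some $\Lambda\in\mathcal L_j$, $P_\Lambda f$ is not identically 1 on $x+\Gamma_j$. This set is $\Gamma_j$-periodic and is locally a finite union of boxes.

**Lemma 3.2.** *For every step function $f$ and $\varepsilon>0$ there is a bounded $g$ of bounded support such that $f+g$ is a normalized common tile of $\mathcal L$ and*
$$|\overline{\operatorname{supp}}\,g|\le\sum_j\sum_{\Lambda\in\mathcal L_j}|\pi_\Lambda B_j(f)|+\varepsilon .$$

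*Proof.* Take open dense sets $O_l$ of very small measure. Start with $g=f_0-f$, where $f_0$ is the normalized convolution tile. Keeping the periodizations of $g$ fixed, we arrange successively for $i=1,\dots,n$ that
$$\overline{\operatorname{supp}}\,g\subseteq\overline{B_i(f)}\cup\xi_i^{-1}(O_i). \tag{3.4}$$

At step $i$, let $Z=\overline{\operatorname{supp}}\,g$, and let $u$ be the restriction of $g$ to the complement of $B_i(f)$. Then $P_\Lambda u=0$ for $\Lambda\in\mathcal L_i$.

For each $x$, apply Lemma 3.1 to the finite set $Z\cap(x+\Gamma_i)$. Since $Z$ is compact, (3.2) holds throughout $Z\cap(Q+\Gamma_i)$ for some closed cube $Q$ centred at $x$. Finitely many sets $Q+\Gamma_i$ cover $\mathbb R^d$. Making them disjoint splits $u$ into pieces $u_\alpha$, each with zero periodizations for $\mathcal L_i$. Replace each $u_\alpha$ by $u_\alpha^\sharp$.

The closed support of the term $I$ in (3.3) lies in $\xi_l^{-1}(O_l)$ if $I\ne\{l\}$, and in $Z+\Gamma_l$ if $I=\{l\}$. As $i\notin I$, this establishes (3.4) for $i$ and preserves it for earlier indices. After step $n$, apply Lemma 2.4(i). ∎

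### 3.2. Cutting all the levels into the same pieces

A *pattern* for $\mathcal L_j$ is a finite list of *slots* $(\gamma,t)\in\Gamma_j\times\mathbb R$ such that $\sum t\,\delta_\gamma$ is a discrete tile. We call $t$ the value of the slot. A random pattern, always with finitely many outcomes, has the *profile*
$$\sigma_j(t)=V_j\,\mathbb E\,\#\{\text{slots of value }t\}.$$
This is the volume of the set on which the tile is meant to take the value $t$. We write $\|\cdot\|$ for the $\ell^1$ norm of a profile.

The next lemma is a relative of the puzzle of cutting one cake so that it can be shared equally by several different numbers of guests.

**Lemma 3.3.** *For every $\eta>0$ there are random patterns with $\|\sigma_1\|=m_1+m_2$ and $\|\sigma_j-\sigma_1\|\le\eta$ for all $j$. If every class is a single lattice, all the values can be taken nonnegative.*

*Proof.* Start with patterns that list the nonzero values of minimal discrete tiles, so that the $j$-th has $m_j/V_j$ slots. Let $U$ be uniformly distributed on a large symmetric box in the finitely generated group spanned by all these values. Let $A$ be the value of an independent uniformly chosen slot of the first pattern. Denote their laws by $\mu_U$ and $\mu_A$.

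For $j=1$, with probability $m_2/m_1$, replace each slot $(\gamma,a)$ by the two slots $(\gamma,U)$ and $(\gamma,a-U)$.

For $j\ge2$, let $k,l$ be bounded nonnegative integer random variables, independent of $A$ and $U$, with means $(m_1-m_2)/m_j$ and $(m_2-m_j)/m_j$. Replace each slot $(\gamma,a)$ by the following slots at $\gamma$:

- $k$ slots of value $A$;
- $l$ pairs of values $U,-U$;
- two slots of values $U$ and $a-kA-U$.

For a large box, $\mu_U$ is nearly invariant under the finitely many translations involved. So every profile is close in $\ell^1$ to $(m_1-m_2)\mu_A+2m_2\mu_U$.

For single lattices we have $m_j=v_j$, and a pattern is just a list of numbers with sum $c_j=1/v_j$. Put $c=c_1\le c_j$. Take an infinite finitely generated subgroup of $\mathbb R/c\mathbb Z$ containing all the $c_j$. Let $U\in[0,c)$ be uniform on the product of its torsion part and a large symmetric box. The laws of $c-U$ and of $(c_j-U)\bmod c$ are close to $\mu_U$. In particular, $\mathbb EU$ is close to $c/2$.

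To *split* a slot of value $c$ will mean to replace it by $U',c-U'$, with $U'$ an independent copy of $U$. For $j=1$, split the single slot $c$ with probability $v_2/v_1$. For $j\ge2$, write
$$c_j=U+\big((c_j-U)\bmod c\big)+kc .$$
Here $k\ge0$ is an integer, and $v_j\mathbb Ek$ is close to $v_1-v_j$. Use the first two terms as slots, together with $k$ slots of value $c$. Split each of the latter with probability $(v_2-v_j)/(v_1-v_j)$, taken as $0$ if $v_j=v_1$. Every profile is then close to $(v_1-v_2)\delta_c+2v_2\mu_U$. ∎

### 3.3. Approximate tiles

We use the theorem of Pippenger and Spencer [14], in the following form (see also Kahn [5]). The codegree of two vertices is the number of edges containing both.

> For every $k\ge2$ and $\eta>0$ there is $\beta>0$ such that the following holds for large $D$. If a $k$-uniform hypergraph has degrees at most $D$ and codegrees at most $\beta D$, then its edges can be partitioned into at most $(1+\eta)D$ matchings.

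The function $h$ and the set of directions in the next lemma are needed only in §4. For Theorem 2.2 one may read $h=\kappa=1$.

**Lemma 3.4.** *Let $0<\eta<1/2$, and let random patterns with $\|\sigma_j-\sigma_1\|\le\eta$ be given. Let $h:G\to[0,1]$ be continuous, and let $\kappa>0$ satisfy $M_jh\le\kappa$ for all $j$. Put*
$$Y_j=\{x:M_jh\ge(1-\eta)\kappa\text{ on }x+\Gamma_j\}.$$
*Let $\mathcal U$ be a finite set of unit vectors with no zero coordinates. Then there is a step function $f$ such that:*

*(i) $|\operatorname{supp}f|\le\|\sigma_1\|+\eta$, and $\operatorname{supp}f$ lies within any prescribed positive distance of $\{h>0\}$;*

*(ii) every unit segment parallel to a vector of $\mathcal U$ meets $B_j(f)\cap Y_j$ in length at most $C\eta$;*

*(iii) if all slot values are nonnegative, then $f\ge0$ and $P_\Lambda f\le1$ for all $\Lambda\in\mathcal L$.*

*Here $C$ depends only on $\mathcal L$, $\mathcal U$ and an upper bound for $\|\sigma_1\|$.*

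*Proof.* **Step 1: passing to a grid.** Apply Dirichlet's theorem to the coordinates of bases of the $\Gamma_j$. With $c=1/(nd^2)$, it gives arbitrarily large integers $q$ and homomorphisms $\iota_j:\Gamma_j\to q^{-1}\mathbb Z^d$ such that
$$|\iota_j\gamma-\gamma|=O(q^{-1-c}|\gamma|).$$
We take $R$ large, and then $q$ large in terms of $R$. The symbol $o(1)$ refers to this double limit, and implied constants do not depend on $R$ or $q$.

The $\iota_j$ are injective. Put $\Gamma_j'=\iota_j\Gamma_j$ and $\Delta_j'=\iota_j\Delta_j$. For $i\neq j$,
$$\#\{z\in\Gamma_i'\cap\Gamma_j':|z|\le\sqrt d\,R\}=O(R^{d-1}). \tag{3.5}$$
Indeed, for large $q$ an equality $\iota_i\gamma=\iota_j\gamma'$ in this range forces $\gamma=\gamma'$, and $\Gamma_i\cap\Gamma_j$ has rank less than $d$.

Fix a ball $\Omega$ about the origin that contains the unit neighbourhood of a fundamental domain of each $\Gamma_j$. Call a coset of $\Gamma_j'$ in the grid $q^{-1}\mathbb Z^d$ *relevant* if it contains the corner $z$ of a grid cube $z+[0,1/q)^d$ that meets $Y_j\cap\Omega$.

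**Step 2: a random function on the grid.** Make the following choices independently.

- For each $j$ and each coset of $\Gamma_j'$ in the grid, choose an outcome of the $j$-th pattern and a uniformly random coset $z_0+\Delta_j'$ inside it. The slot $(\gamma,t)$ then *sits on* $z_0+\iota_j\gamma+\Delta_j'$.
- Mark each grid point $z\in Q_R$ with probability $h(z)$.

Put $\sigma=\min_j\sigma_j$, and fix $t$ with $\sigma(t)>0$. Let $N_j(z)$ be the number of slots of class $j$ and value $t$ sitting on $z+\Delta_j'$. It is bounded and has mean $\nu_j=\sigma_j(t)/\operatorname{vol}\Delta_j$.

Form a hypergraph whose vertices are the slots of value $t$. For each marked $z$, and each choice of slots $s_1,\dots,s_n$ with $s_j$ of class $j$ sitting on $z+\Delta_j'$, include the edge $\{s_1,\dots,s_n\}$, *located at* $z$. Give each edge an extra private vertex, so that no edge is repeated. By (3.5), the codegrees are $O(R^{d-1})$.

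For $z\in Q_R$, a slot of class $i$ on $z+\Delta_i'$ has degree
$$d_i(z)=\sum_{z'\in(z+\Delta_i')\cap Q_R}\mathbf 1_{z'\text{ marked}}\prod_{j\ne i}N_j(z').$$
By (3.1) and the uniform continuity of $h$,
$$\mathbb E\,d_i(z)=(M_ih(z)+o(1))\frac{R^d\prod_j\nu_j}{\sigma_i(t)}\le(1+o(1))D,\qquad D:=\frac{\kappa R^d\prod_j\nu_j}{\sigma(t)} .$$
Two terms of $d_i(z)$ are independent unless their points differ by an element of some $\Gamma_j'$ with $j\ne i$. So the variance is $O(R^{2d-1})$, by (3.5). By Chebyshev's inequality, $d_i(z)>(1+\eta)D$ with probability $O(1/R)$. Delete all edges located at points $z$ where this happens for some $i$.

The remaining edges can be partitioned into $\lfloor(1+\eta)^2D\rfloor$ matchings, some possibly empty. Choose one uniformly at random. Do this for every $t$, and let $F(z)$ be the sum of the values $t$ of all chosen edges located at $z$.

Consider a relevant coset of $\Gamma_j'$. By (3.1), the expected number of edges of value $t$ located in it is at least
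$$\big((1-\eta)\kappa-o(1)\big)\,V_j^{-1}R^d\prod_l\nu_l .$$
Of these, an expected $O(R^{d-1})$ are deleted. Dividing by the number of matchings and summing over $t$, we find that the expected number of its class $j$ slots that are matched is at least
$$\frac{1-\eta-o(1)}{(1+\eta)^2}\cdot\frac{\|\sigma\|}{V_j}.$$
The expected total number of these slots is $\|\sigma_j\|/V_j$, and $\|\sigma_j\|-\|\sigma\|\le2n\eta$. So with probability at least $1-C\eta$ they are all matched. We then call the coset *complete*.

The sum of $F$ over a coset of $\Delta_j'$ equals the sum of the values of the matched slots sitting on it. Hence, if $z+\Gamma_j'$ is complete, then $\gamma\mapsto F(z+\iota_j\gamma)$ is a discrete tile for $\mathcal L_j$. If all values are nonnegative, its periodizations are at most 1 whether or not the coset is complete.

Finally, $\#\operatorname{supp}F$ is at most the total number of slots of class 1. That number is a sum of $(1+o(1))q^dV_1$ independent bounded variables, each of mean $\|\sigma_1\|/V_1$.

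**Step 3: returning to $\mathbb R^d$.** Take $J=\lceil\log^2q\rceil$ independent samples $F_1,\dots,F_J$. There are $O(q^d)$ relevant cosets. By Hoeffding's inequality we can fix the samples so that:

- every relevant coset is complete for all but $(C+1)\eta J$ of them;
- each has $\#\operatorname{supp}F_k\le q^d(\|\sigma_1\|+\eta)$.

Let $L=\lceil1/\eta\rceil$. Cut each grid cube into $LJ$ equal slabs perpendicular to the first axis, labelled cyclically by $1,\dots,J$. Let $\theta=O(Rq^{-1-c})$ exceed $|\iota_j\gamma-\gamma|$ for all $j$ and all $|\gamma|\le2\sqrt d\,R$. This is much smaller than the width of a slab.

Shrink each slab by $\theta$ on all sides. Define $f=F_k(z)$ on the shrunken slabs with label $k$ in the cube with corner $z$, and $f=0$ elsewhere. Then (i) holds.

Suppose $x\in\Omega$ lies in a slab with label $k$ in the cube with corner $z$. For every $\gamma\in\Gamma_j$, the number $f(x+\gamma)$ is either $0$ or $F_k(z+\iota_j\gamma)$. This gives (iii). It equals $F_k(z+\iota_j\gamma)$ if $x$ is farther than $2\theta$ from the walls of its slab.

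For (ii), we may assume by periodicity that the segment lies in $\Omega$. Its points within $2\theta$ of a wall have total length $O(qLJ\theta)=o(1)$. Any other point of $B_j(f)\cap Y_j$ on it lies in a slab whose label corresponds to an incomplete relevant coset. Such slabs make up at most a fraction $(C+1)\eta$ of each full cycle of $J$ slabs inside a cube. The segment meets $O(q)$ cubes, and in each the partial cycles have length $O(1/(qL))$, with constants depending only on $\mathcal U$. This proves (ii). ∎

*Proof of Theorem 2.2.* The lower bound is trivial. For the upper bound, apply Lemma 3.4 to the patterns of Lemma 3.3, with $h=\kappa=1$ and one direction. We obtain $f$ with $|\operatorname{supp}f|\le m_1+m_2+\eta$. By Fubini's theorem, $|\pi_\Lambda B_j(f)|\le C\eta\operatorname{vol}\Lambda$ for $\Lambda\in\mathcal L_j$.

Lemma 3.2 now gives a bounded common tile whose closed support is compact and has measure at most $m_1+m_2+C'\eta$. Here $C'$ depends only on $\mathcal L$. Convolve this tile with a narrow test function. ∎

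**Remark 3.5.** Suppose all volumes are at most $v$ and no class has more than $k$ members. Theorems 2.2 and 2.3 then give $m(\mathcal L)\le2kv$, whatever $N$ is.

The one case of Question 3 of [8] that we do not settle is the following.

**Question A.** Is $m(\mathcal L)=o(N)$ for $N$ commensurable lattices in $\mathbb R$ with volumes in $[1/2,2]$?

### 3.4. Convolution tiles with signed factors

**Theorem 3.6.** *For all $d$, $N\ge2$ and $\varepsilon>0$, there are $N$ lattices $\Lambda_j$ of volume at least 1, and bounded compactly supported $f_j$ tiling with $\Lambda_j$ at a nonzero level, such that*
$$|\overline{\operatorname{supp}}\,(f_1*\dots*f_N)|<2^d+\varepsilon .$$
*Only $f_1$ need change sign.*

*Proof.* Take $\alpha_1,\dots,\alpha_N\ge1$ close to 1, with pairwise irrational ratios. Let $f$ be the tile of Theorem 2.1(a) for the lattices $\alpha_j\mathbb Z$.

The function $g_1(x)=\sum_{k\ge0}f'(x-k\alpha_1)$ is smooth and compactly supported, and $f=g_1*\mathbf 1_{[0,\alpha_1]}$. The Fourier transform of the last factor has no zeros on $\alpha_j^{-1}\mathbb Z$ for $j\ne1$. So $g_1$ tiles with the remaining lattices. Repeating this gives
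$$f=(g_N*\mathbf 1_{[0,\alpha_1]})*\mathbf 1_{[0,\alpha_2]}*\dots*\mathbf 1_{[0,\alpha_N]} .$$
For $\Lambda_j=\alpha_j\mathbb Z^d$, take the $d$-th tensor power of each factor. ∎

## 4. Nonnegative tiles

We now prove Theorem 2.1(b). Here $n=N$ and $\Gamma_j=\Delta_j=\Lambda_j$, and we write $P_j=P_{\Lambda_j}$. The correction in Lemma 3.2 is signed. We therefore set aside a small reserve on which a positive background can absorb such a correction.

### 4.1. An exactly independent reserve

Since $\xi_j\notin\mathbb Q\Lambda_i^*$, for each $i$ there is a homomorphism $\ell_i:\sum\Lambda_j^*\to\mathbb Z$ that vanishes on $\Lambda_i^*$ and has $\ell_i(\xi_j)\neq0$ for all $j\ne i$. Fix a prime $p$ dividing none of these nonzero integers. Expand points of $\mathbb T$ as $\sum_{m\ge0}d_mp^{-m-1}$.

Given $0<\varepsilon<1/2$, choose $k_0$ with $\sum_{k\ge k_0}p^{-k}\le\varepsilon$. Let $D_j^K\subseteq\mathbb T$ be the set of points such that, for some $k\in[k_0,K]$, the digits $d_{j+Nl}$ with $k\le l<2k$ all vanish. It is a finite union of arcs, and its measure is at most $\varepsilon$ and does not depend on $j$. The set $O_j=\bigcup_K\operatorname{int}D_j^K$ is open and dense.

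For each $i$, apply Lemma 3.1 to the pairs $X=\{x,x+k\}$ with $(x,k)\in G\times K_i$. By compactness there is a finite continuous partition of unity $(\psi_\alpha)$ on $G\times K_i$, with vectors $\lambda_j$ attached to each $\alpha$, such that (3.2) holds at both $x$ and $x+k$ whenever $(x,k)\in\overline{\operatorname{supp}}\,\psi_\alpha$.

Over all $i$ and $\alpha$, the points of $O_l$ that occur in (3.2) form a compact set $Z_l$. Fix $K$ so that $Z_l$ lies in the interior of $D_l:=D_l^K$ for every $l$. Put $\delta=|D_l|\in(0,\varepsilon]$.

Let $b$ be a smooth probability density supported in $[-\beta,\beta]$, and set
$$\rho_j(x)=(\mathbf 1_{D_j}*b)(\xi_j(x)),\qquad W=\prod_j\rho_j,\qquad W_i=\prod_{j\ne i}\rho_j .$$
We take $\beta$ small enough that $\rho_l=1$ on $\xi_l^{-1}(Z_l)$.

**Lemma 4.1.** *$M_iW_i=\delta^{N-1}$ and $M_i\prod_{j\ne i}(1-\rho_j)=(1-\delta)^{N-1}$ identically.*

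*Proof.* The function $\mathbf 1_{D_j}-\delta$ is a linear combination of functions $\exp(2\pi\mathrm i\sum_m a_md_m/p)$. In each of these the sum runs over $m\equiv j\pmod N$, and not all $a_m\in\mathbb Z/p\mathbb Z$ vanish.

Let $m$ be the least index with $a_m\ne0$. Such a function has period $p^{-m}$, and translation by $p^{-m-1}$ multiplies it by a nontrivial $p$-th root of unity. So all its frequencies have $p$-adic valuation $m$.

Thus the frequencies of $\rho_j-\delta$ are of the form $\nu_j\xi_j$, where $\nu_j$ is a nonzero integer with valuation congruent to $j$ modulo $N$. For nonempty $I\not\ni i$, the terms of $\sum_{j\in I}\nu_j\ell_i(\xi_j)$ have distinct valuations, so this sum is nonzero. Hence $\sum_{j\in I}\nu_j\xi_j\notin\Lambda_i^*$, and $M_i\prod_{j\in I}(\rho_j-\delta)=0$. Expand the two products. ∎

### 4.2. Absorbing small errors

Call a tuple $(r_j)$ of continuous $\Lambda_j$-periodic functions *consistent* if $r_i$ and $r_j$ have the same Fourier coefficients on $\Lambda_i^*\cap\Lambda_j^*$, for all $i,j$. Continuous tuples of the form $(P_jg)$ or $(M_jF)$ are consistent. So is $(\rho_j)$, since $\rho_j=M_j(\delta^{1-N}W)$.

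**Lemma 4.2.** *There is $C_0$, independent of $\beta$, with the following property. Let $s_j$ be continuous and $\Lambda_j$-periodic, with $|s_j|\le1$ and $(\rho_js_j)$ consistent. Then there is $H\in C(G)$ with $|H|\le C_0$ and $M_j(WH)=\rho_js_j$ for all $j$.*

*Proof.* Start with $F=0$, and for $j=1,\dots,N$ add $\rho_js_j-M_jF$ to $F$. By consistency this addition has no frequencies in $\Lambda_i^*$ for $i<j$. We obtain $F\in C(G)$ with $|F|\le2^N$ and $M_jF=\rho_js_j$ for all $j$.

Suppose inductively that $F=H\prod_{j<i}\rho_j$, with $H$ continuous and bounded independently of $\beta$ and of the $s_j$. We produce the factor $\rho_i$ without changing any $M_jF$.

Put $\omega=\delta^{1-N}W_i$, so that $M_i\omega=1$. Then $F=\omega M_iF+\sum_\alpha u_\alpha$, where
$$u_\alpha(x)=\int_{K_i}\big[\psi_\alpha(x,k)F(x)\,\omega(x+k)-\psi_\alpha(x-k,k)F(x-k)\,\omega(x)\big]dk .$$
The second term in the bracket is the first evaluated at $x-k$, so $M_iu_\alpha=0$.

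Both $F$ and $\omega$ contain the factor $\prod_{j<i}\rho_j$. Hence $u_\alpha=H_\alpha\prod_{j<i}\rho_j$, where $H_\alpha$ is continuous, is bounded independently of $\beta$, and is supported on points that satisfy (3.2).

Replace $F$ by $\omega M_iF+\sum_\alpha u_\alpha^\sharp$. The first term equals $\delta^{1-N}Ws_i$. On the support of $\tau_{\lambda_I}H_\alpha$ we have $\rho_l=1$ unless $I=\{l\}$. In that exceptional case $l\ne i$, and $\rho_l$ is invariant under $\tau_{\lambda_I}$. So each term $\tau_{\lambda_I}u_\alpha$ is $\prod_{j\le i}\rho_j$ times a continuous function bounded by $\|H_\alpha\|_\infty$. This completes the induction. ∎

**Lemma 4.3.** *Let $\eta_0=\delta^{1-N}/(2C_0)$. Suppose that $r_j=\rho_j(1+s_j)$ is consistent, with $s_j$ continuous, $\Lambda_j$-periodic and $|s_j|\le\eta_0$. Then there is an integrable $g\ge0$ on $\mathbb R^d$ with $P_jg=r_j$ for all $j$.*

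*Proof.* Lemma 4.2 gives $H$ with $|H|\le\frac12\delta^{1-N}$ and $\rho_jM_j(W_jH)=\rho_js_j$. Put $g_0=\varphi_RW(\frac12\delta^{1-N}+H)\ge0$. Then
$$r_j-P_jg_0=\rho_j\Big[1+M_j(W_jH)-P_j\big(\varphi_RW_j(\tfrac12\delta^{1-N}+H)\big)\Big].$$
By (3.1) and Lemma 4.1, the bracket tends uniformly to $1/2$. So for large $R$ the tuple $2(r_j-P_jg_0)$ satisfies the hypothesis again. Iterating gives $g_0,g_1,\dots\ge0$, and we take $g=\sum_k2^{-k}g_k$. ∎

### 4.3. Proof of Theorem 2.1(b)

For $i\ne j$, the closure of $\Lambda_i$ in $\mathbb R^d/\Lambda_j$ is mapped onto $\mathbb T$ by $\xi_j$. So it has a unit tangent vector $u_{ij}$ with $\xi_j\cdot u_{ij}\ne0$. Let $\mathcal U$ be the set of these vectors, and choose orthonormal coordinates in which none has a zero coordinate.

Choose $\eta\le\varepsilon$ small in terms of $\delta$ and $\eta_0$, and then $\beta$ small in terms of $\eta$. Below, $C$ depends only on the lattices.

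Let $\chi_j$ be a continuous $[0,1]$-valued function of $\xi_j(x)$ that equals 0 within $2\beta$ of $D_j$ and 1 at distance at least $3\beta$ from $D_j$. Then $\chi_j\le1-\rho_j$, with equality outside
$$T_j=\{x:\operatorname{dist}(\xi_j(x),\partial D_j)\le3\beta\}.$$
Put $h=\prod_j\chi_j$ and $\kappa=(1-\delta)^{N-1}$. Each $\xi_l$ with $l\neq j$ is uniformly distributed on the cosets of $K_j$. So Lemma 4.1 gives
$$\chi_j\,(\kappa-O(\beta))\le M_jh\le\kappa .$$
Thus $Y_j\supseteq\{\chi_j=1\}$ for small $\beta$.

Apply Lemma 3.4 with the nonnegative patterns of Lemma 3.3. We get a step function $f\ge0$ with $|\operatorname{supp}f|\le v_1+v_2+\eta$ and $P_jf\le1$. We may also require that its support stay a positive distance away from the support of every $\rho_j$.

The function $1-\rho_j-P_jf$ takes values in $[0,1]$ and vanishes outside $T_j\cup(B_j(f)\cap Y_j)$. Its averages over long segments parallel to $u_{ij}$ are therefore at most $C\eta$.

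Let $f_1$ be the convolution of $f$ with a sufficiently narrow smooth probability density, and put $e_j=1-\rho_j-P_jf_1$. This function is continuous and nonnegative, and its averages over such segments are still at most $C\eta$. Haar measure on the closure of $\Lambda_i$ in $\mathbb R^d/\Lambda_j$ is invariant under translation along $u_{ij}$. Hence
$$M_ie_j\le C\eta\qquad(i\ne j). \tag{4.1}$$
Since $f$ is a step function, we may also assume that
$$|\operatorname{supp}f_1|\le v_1+v_2+2\eta,\qquad|\pi_{\Lambda_j}\{P_jf_1\ne1\}|\le C\varepsilon . \tag{4.2}$$

We now fill the deficits $e_j$, charging the other lattices only on their reserves. Put
$$g_j=\frac{e_j\,\varphi_RW_j}{P_j(\varphi_RW_j)}\ge0 .$$
For large $R$ the denominator is at least $\delta^{N-1}/2$. Clearly $P_jg_j=e_j$. For $i\ne j$, the function $P_ig_j$ is $\rho_i$ times a continuous nonnegative function. By (3.1) and (4.1), that function is at most
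$$2\delta^{1-N}P_i(\varphi_Re_j)\le C\delta^{1-N}\eta .$$
Consequently the consistent tuple
$$r_i=1-P_i\Big(f_1+\sum_jg_j\Big)=\rho_i-\sum_{j\ne i}P_ig_j$$
satisfies the hypothesis of Lemma 4.3, provided $\eta$ was chosen small enough. Let $g$ be the function that lemma provides.

The nonnegative function $g+\sum_jg_j$ has periodizations $1-P_if_1$. By Lemma 2.4(ii) and (4.2), it can be replaced by a bounded $g'\ge0$ with the same periodizations and $|\operatorname{supp}g'|\le C\varepsilon$. Then $f_1+g'$ is a bounded nonnegative common tile, with support of volume at most $v_1+v_2+C\varepsilon$. ∎

The tile just constructed may have unbounded support, while the tile of Theorem 2.1(a) may change sign.

**Question B.** Can one tile have both properties (a) and (b)? How large must the diameter of a common tile be if the volume of its support stays bounded as $N$ grows?
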